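\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem,style=definition]{definition}
\newcounter{question}
\newenvironment{question}{\refstepcounter{question}\begin{center}\itshape Question~\thequestion.\ \ignorespaces}{\end{center}}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Os}{\mathcal O^*}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sol}{Sol}

\title{Breaking the $2^n$ Barrier for the Diameter of a $k$-CNF Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
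The \emph{diameter} of a Boolean formula is the largest Hamming distance between two of its satisfying assignments. One solution of a $k$-CNF formula on $n$ variables can be found in time $2^{(1-\Omega(1/k))n}$. The best known general algorithm for the diameter, due to Austrin, Bercea, Goswami, Limaye and Srinivasan (ICALP'25), takes time $2^n$ up to polynomial factors. We break this barrier for every fixed $k$, with a zero-error algorithm that computes the diameter exactly in expected time $2^{(1-\Omega(1/(k\log k)))n}$. It also finds a closest and a farthest pair between the solution sets of two different formulas. The algorithm combines the switching lemma with a search over a sparse, explicit set of midpoints.

We then consider three related problems. We approximate the diameter within a factor $1-1/k$ in time $2^{(1-\Omega(1/k))n}$, where the previous factor was $1/2$. We count the pairs of solutions at every distance in expected time $2^{(1-\Omega(1/(k^3\log^2k)))n}$. Finally, for every fixed $s\ge3$, we improve by an exponential factor the $2^{(s-1)n}$ bound for finding $s$ maximally dispersed solutions.
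\end{abstract}

\section{Introduction}

The satisfying assignments of a Boolean formula $F$ form a subset $\Sol(F)$ of the Hamming cube $\{0,1\}^n$, and much can be learned from the distances within this set. They describe the clustering of solutions of random formulas~\cite{MMZ,FFV}. They also matter in applications such as verification, where one wants several substantially different solutions~\cite{Nadel}. The most basic of these quantities is the \emph{diameter}
\[
\diam(F)=\max_{x,y\in\Sol(F)}d(x,y).
\]
Its computational study goes back to Crescenzi and Rossi~\cite{CR}, who showed that it is hard to approximate even for $2$-CNF formulas. Parameterized algorithms~\cite{MMR}, and diverse solutions for Max-$k$-CSP and bounded-degree formulas~\cite{GS}, have been studied more recently.

Our interest is in exact algorithms for arbitrary $k$-CNF formulas. We say that an algorithm has \emph{savings} $\sigma$ if it runs in time $2^{(1-\sigma)n}$ up to polynomial factors. For finding one solution, the classical algorithms of Paturi, Pudl\'ak and Zane~\cite{PPZ} and of Sch\"oning~\cite{Sch} have savings $\Theta(1/k)$.

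For the diameter, Angelsmark and Thapper~\cite{AT} gave an algorithm whose running time approaches $4^n$ as $k$ grows. Two decades later, Austrin, Bercea, Goswami, Limaye and Srinivasan~\cite{ABGLS} reduced this to $2^n$ using the fast Fourier transform. They also showed that savings $\Theta(1/k)$ are possible if one accepts a $1/2$-approximation. Exact algorithms with positive savings are known for $2$-CNF formulas~\cite{AT} and for exact satisfiability~\cite{Dah}. To our knowledge, none was known for general $k$.

\begin{question}\label{q:diam}
Can the diameter of a $k$-CNF formula be computed exactly in time $(2-\varepsilon_k)^n$, with $\varepsilon_k>0$ for every $k$?
\end{question}

A satisfiability algorithm does not help in an obvious way. Encoding a pair of solutions doubles the number of variables. Even if $F$ has only $2^{(1-1/k)n}$ solutions and we are handed a list of them, comparing all pairs takes far longer than $2^n$ for $k\ge3$, while the Fourier transform still fills a table of size $2^n$.

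The same obstacle appears in finer problems. The transform actually computes the whole \emph{distance distribution}, that is, the number of pairs of solutions at each distance. It also finds $s$ solutions maximizing the minimum or the sum of their pairwise distances in time $2^{(s-1)n}$~\cite{ABGLS}. We call the latter problem \emph{$s$-dispersion}.

\begin{question}\label{q:more}
Can bounded clause width be used to compute the distance distribution, or to solve $s$-dispersion, exponentially faster than the Fourier transform does?
\end{question}

\paragraph{Notation and Model.}
Throughout, $n$ is the number of variables, $k\ge2$ bounds the clause width, $d$ is the Hamming distance, and logarithms are binary. The notation $\Os$ hides factors polynomial in $n$ and the input length. Our algorithms use random access to exponential space. A \emph{zero-error} algorithm is a randomized algorithm whose output is always correct.

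\subsection{Our Contributions}

We answer both questions affirmatively. Table~\ref{tab} compares the bounds.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Problem}&\textbf{Previous~\cite{ABGLS}}&\textbf{This paper}&\textbf{Reference}\\
\midrule
Exact diameter&$2^n$&$2^{(1-\Omega(1/(k\log k)))n}$&Thm.~\ref{thm:main}\\
Approximation with savings $\Omega(1/k)$&factor $1/2$&factor $1-1/k$&Thm.~\ref{thm:approx}\\
Distance distribution&$2^n$&$2^{(1-\Omega(1/(k^3\log^2k)))n}$&Thm.~\ref{thm:count}\\
$s$-dispersion, fixed $s\ge3$&$2^{(s-1)n}$&$2^{(s-1-(s-2)/(56k))n}$&Thm.~\ref{thm:disp}\\
\bottomrule
\end{tabular}
\caption{Running times omit polynomial factors. For large $s$, a second algorithm in~\cite{ABGLS}, based on matrix multiplication, is faster than both bounds in the last row.}
\label{tab}
\end{table}

\paragraph{Diameter.}
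Our main result applies to two formulas. Taking $F=G$ settles Question~\ref{q:diam}.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
There is a zero-error algorithm that, given satisfiable $k$-CNF formulas $F$ and $G$ on $n$ variables, finds a closest pair and a farthest pair in $\Sol(F)\times\Sol(G)$ in expected time
\[
\Os\bigl(2^{(1-c/(k\log k))n}\bigr),\qquad c=10^{-6}.
\]
\end{restatable}

We have not tried to optimize $c$. The savings are within a factor $\mathcal O(\log k)$ of those of the classical algorithms for finding one solution.

Savings independent of $k$ would refute the randomized Strong Exponential Time Hypothesis~\cite{IP}. Indeed, given a $k$-CNF formula $H$, take a new variable $w$, add the literal $\neg w$ to each clause, and add the clauses $w\vee\neg x_i$ for all $i$. The resulting $(k+1)$-CNF formula is satisfiable, and its diameter is positive exactly when $H$ is satisfiable.

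The logarithmic loss disappears if a small relative error is allowed.

\begin{restatable}{theorem}{thmapprox}\label{thm:approx}
Let $\varepsilon\in(0,1)$ and $\sigma=\min\{\varepsilon/4,1/(56k)\}$. Given a satisfiable $k$-CNF formula $F$, one can find two solutions at distance at least $(1-\varepsilon)\diam(F)$, with probability at least $1-2^{-n}$, in time $\Os(2^{(1-\sigma)n})$.
\end{restatable}

The $1/2$-approximation of~\cite{ABGLS} has a better constant in its savings and needs only polynomial space.

\paragraph{Counting and Dispersion.}
The next two theorems answer Question~\ref{q:more}.

\begin{restatable}{theorem}{thmcount}\label{thm:count}
There is a zero-error algorithm that, given $k$-CNF formulas $F$ and $G$ on $n$ variables, computes for every $h\in\{0,\dots,n\}$ the number of pairs in $\Sol(F)\times\Sol(G)$ at distance $h$, in expected time $\Os\bigl(2^{(1-\Omega(1/(k^3\log^2k)))n}\bigr)$.
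\end{restatable}

\begin{restatable}{theorem}{thmdisp}\label{thm:disp}
For every fixed $s\ge3$, there is a zero-error algorithm that solves $s$-dispersion for $k$-CNF formulas, under either objective, in expected time $\Os\bigl(2^{(s-1-(s-2)/(56k))n}\bigr)$.
\end{restatable}

\subsection{Technical Overview}

Negating every literal of $G$ turns farthest pairs into closest pairs. It is therefore enough to find a closest pair between $A=\Sol(F)$ and $B=\Sol(G)$.

We first compress the two sets. Choose a random set $R$ of $m=\Theta(n/k)$ variables. By H\aa stad's switching lemma~\cite{Has}, a typical assignment to the other variables leaves a function with a very small decision tree. This partitions $A$ and $B$ into $\mathcal O(2^{n-m})$ subcubes, all of whose free coordinates lie in $R$. Partitioning solution sets with the switching lemma is the idea behind the satisfiability algorithm of Impagliazzo, Matthews and Paturi~\cite{IMP}.

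Let $(x,y)$ be a closest pair, and set $q=\Theta(n/(k\log k))$. If $x$ and $y$ differ in $\mathcal O(q)$ positions outside $R$, we can afford to guess these positions. Otherwise, we can find $q$ disjoint blocks of variables such that most blocks contain a position where $x$ and $y$ differ, while all the blocks together contain only $\mathcal O(q)$ such positions. One differing position in a block is enough to make the parity of that block even on the way from $x$ to $y$. Hence some shortest path from $x$ to $y$ visits a point in which most blocks have even parity. We call such a point a \emph{midpoint}.

Only a $2^{-\Omega(q)}$ fraction of the cube has this parity pattern, and we run breadth-first search only there. Moving $A$ and $B$ into this region multiplies the number of subcubes by $2^{\mathcal O(q\log k)}$, which the compression pays for. The moved subcubes can overlap heavily, so we cannot simply list their points. We compute their union by polynomial evaluation.

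Searching a small part of a space because each answer has many witnesses is the principle of the representation technique of Howgrave-Graham and Joux~\cite{HJ}. The uses closest to ours are the orthogonal vectors algorithm of Nederlof and W\k{e}grzycki~\cite{NW} and the nearest-neighbor algorithm of May and Ozerov~\cite{MO}.

Midpoints do not count pairs, because the number of midpoints varies from pair to pair. For Theorem~\ref{thm:count} we instead split the matrix $(\lambda^{d(x,y)})_{x,y}$, on each block of variables, into a low-rank part and a part supported on close pairs. This is an instance of the non-rigidity of Kronecker powers, due to Alman and Williams~\cite{AW} and Alman~\cite{Alm}. We prove the explicit form that we need. Theorems~\ref{thm:approx} and~\ref{thm:disp} are shorter consequences of the compression step.

\subsection{Applicability of Our Results}

Every Boolean constraint on $k$ variables is a conjunction of at most $2^k$ clauses. Thus our theorems hold for all Boolean constraint satisfaction problems of fixed arity $k$.

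Allowing two formulas also lets us impose different requirements on the two solutions. For example, apply Theorem~\ref{thm:main} to $F\wedge x_i$ and $F\wedge\neg x_i$ for each $i$. This computes the minimum distance between distinct solutions of $F$ within the same time bound. An unsatisfiable formula is detected in the compression step and can be skipped.

\subsection{Future Directions}

We do not know whether the factor $\log k$ in Theorem~\ref{thm:main} can be removed. It arises because each block saves a constant factor in the search, while moving a solution within that block costs a factor polynomial in $k$. It would also be interesting to derandomize the choice of $R$, which is the only random step, and to beat $2^n$ in polynomial space.

\medskip\noindent\textbf{Roadmap.}
Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:diam} compresses solution sets and proves Theorems~\ref{thm:main} and~\ref{thm:approx}. Section~\ref{sec:count} treats the distance distribution, and Section~\ref{sec:disp} treats dispersion.

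\section{Preliminaries}\label{sec:prelim}

\paragraph{The Hamming Cube.}
We write $|x|$ for the number of ones in $x$, and $x_W$ for the restriction of $x$ to $W\subseteq[n]$. The indicator vector of a set $A$ is $\one_A$. A \emph{subcube} is obtained by fixing some coordinates and leaving the others free.

For $A,B\subseteq\{0,1\}^n$, let $\dist(A,B)=\min\{d(x,y):x\in A,\ y\in B\}$, which is $\infty$ if either set is empty. Given the tables $\one_A$ and $\one_B$, breadth-first search from $A$ finds a closest pair in time $\Os(2^n)$. Since $d(x,y)=n-d(x,\bar y)$, where $\bar y$ is the bitwise complement, it also finds a farthest pair.

For $0<\rho\le1$ we have $\rho^{\rho n}\sum_{i\le\rho n}\binom ni\le(1+\rho)^n$, and so
\begin{equation}\label{eq:ball}
\sum_{i\le\rho n}\binom ni\le(e/\rho)^{\rho n}.
\end{equation}
We also use Hoeffding's bound: at most $2^we^{-2\eta^2w}$ strings $x\in\{0,1\}^w$ satisfy $|x|\le(1/2-\eta)w$. The same holds for $|x|\ge(1/2+\eta)w$.

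\paragraph{Yates's Algorithm.}
A Kronecker product of $n$ matrices of size $2\times2$ can be applied to a vector with $\mathcal O(n2^n)$ ring operations, by applying one factor at a time~\cite{Yates}. In particular, the values of a multilinear polynomial on $\{0,1\}^n$ can be computed from its coefficients with this many operations.

\paragraph{The Switching Lemma.}
Fix an order on the clauses and variables of a CNF formula. Its \emph{canonical decision tree} is defined recursively. A formula containing an empty clause gives a rejecting leaf, and a formula with no clauses gives an accepting leaf. Otherwise, we query all variables of the first clause, simplify the formula under each answer, and recurse. Depth-first search lists the leaves in polynomial time per leaf. We use H\aa stad's lemma in the following form. It is usually stated for DNF formulas, and the two versions are equivalent by negation.

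\begin{lemma}[{\cite{Has}; see \cite[Lemma 1]{Bea}}]\label{lem:switch}
Let $F$ be a $k$-CNF formula on $n$ variables, and let $m\le n/7$. Choose a uniformly random set of $m$ variables, and assign independent uniform bits to all other variables. For every integer $h\ge1$, the canonical decision tree of the restricted formula has height at least $h$ with probability at most $(7km/n)^h$.
\end{lemma}

\section{Diameter of a Formula}\label{sec:diam}

The goal of this section is the following theorem.

\thmmain*

From now on $R\subseteq[n]$ is a set of $m$ variables, $U=[n]\setminus R$, and $N=|U|=n-m$. We write $V(r)=\sum_{i\le r}\binom Ni$.

\subsection{Compressing the Solution Set}

\begin{definition}[Tiling]
An \emph{$R$-tiling} of $A\subseteq\{0,1\}^n$ assigns to each $u\in\{0,1\}^U$ a list $\cA(u)$ of pairwise disjoint subcubes of $\{0,1\}^R$ whose union is $\{v:(u,v)\in A\}$. The tiling is \emph{small} if
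\[
\sum_{u}|\cA(u)|^2\le8\cdot2^N.
\]
\end{definition}

In particular, a small tiling has at most $8\cdot2^N$ subcubes in total.

\begin{lemma}\label{lem:tiling}
Let $F$ and $G$ be $k$-CNF formulas, and let $m\le n/(56k)$. There is a procedure that, given $R$, runs in time $\Os(2^N)$ and either outputs small $R$-tilings of $\Sol(F)$ and $\Sol(G)$ or reports failure. For a uniformly random $R$ of size $m$, it fails with probability at most $1/2$.
\end{lemma}

\begin{proof}
Let $\ell_F(u)$ be the number of leaves of the canonical decision tree of $F$ restricted by $u$. The accepting leaves of these trees form an $R$-tiling of $\Sol(F)$. A tree of height $h$ has at most $2^h$ leaves, and $7km/n\le1/8$. Hence Lemma~\ref{lem:switch} gives
\[
\mathbb E_{R,u}\bigl[\ell_F(u)^2\bigr]\le\sum_{h\ge0}4^h8^{-h}=2.
\]
The same holds for $G$. By Markov's inequality, with probability at least $1/2$ over $R$,
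\[
\sum_u\bigl(\ell_F(u)^2+\ell_G(u)^2\bigr)\le8\cdot2^N.
\]
The procedure lists the leaves of all the trees. It reports failure as soon as the leaves listed so far violate this inequality.
\end{proof}

The next lemma builds a table from many overlapping subcubes. Evaluating polynomials by Yates's algorithm is a standard step in satisfiability algorithms; see, for example,~\cite{Wil}.

\begin{lemma}\label{lem:eval}
Given subcubes $Q_1,\dots,Q_\ell$ of $\{0,1\}^m$ and integers $c_1,\dots,c_\ell$ of polynomial bit length, the table of $\sum_ic_i\one_{Q_i}$ can be computed in time $\Os(2^m+\ell\,2^{m/2})$. In particular, so can the indicator of $\bigcup_iQ_i$.
\end{lemma}

\begin{proof}
If $Q_i$ has at most $m/2$ free coordinates, add $c_i$ to the table at each of its points. Otherwise $\one_{Q_i}(v)$ is a product of fewer than $m/2$ factors, each of the form $v_j$ or $1-v_j$. It therefore expands into at most $2^{m/2}$ monomials. Add these expansions, multiplied by the $c_i$, into one coefficient table. Evaluate the resulting polynomial by Yates's algorithm and add its values to the first table. For the union, take every $c_i=1$ and test which entries are positive.
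\end{proof}

In the next two subsections, $\cA$ and $\cB$ are given small $R$-tilings of nonempty sets $A$ and $B$.

\subsection{Pairs with Few Differences}

\begin{lemma}\label{lem:few}
All tuples $(u,u',Q,Q')$ with $d(u,u')\le r$, $Q\in\cA(u)$ and $Q'\in\cB(u')$ can be listed in time $\Os(V(r)2^N)$. In the same time, one can find a closest pair among all $(x,y)\in A\times B$ with $d(x_U,y_U)\le r$, if there is one.
\end{lemma}

\begin{proof}
There are $V(r)$ choices for $\Delta=u\oplus u'$. For each of them, the Cauchy--Schwarz inequality gives
\[
\sum_u|\cA(u)|\,|\cB(u\oplus\Delta)|\le8\cdot2^N.
\]
This proves the first claim. The distance between $\{u\}\times Q$ and $\{u'\}\times Q'$ is $d(u,u')$ plus the number of coordinates that $Q$ and $Q'$ fix to opposite values. A pair attaining it can be written down one coordinate at a time.
\end{proof}

\subsection{Pairs with Many Differences}

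Fix an integer $q\ge1$, put $r=34q$, and assume $N>r$. A \emph{block system} consists of pairwise disjoint nonempty sets $W_1,\dots,W_q\subseteq U$. We denote their union by $W$. The system is \emph{good} for $D\subseteq U$ if
\begin{enumerate}
\item[(i)] at most $q/4$ blocks are disjoint from $D$, and
\item[(ii)] $|D\cap W|\le r$.
\end{enumerate}
We first show that polynomially many systems suffice for all large sets $D$.

\begin{lemma}\label{lem:blocks}
In polynomial time one can list block systems such that, for every $D\subseteq U$ with $|D|>r$, at least one of them is good for $D$.
\end{lemma}

\begin{proof}
By Bertrand's postulate there is a prime $P$ with $N/2<P\le N$. Let $U_0$ consist of either the first $P$ or the last $P$ elements of $U$, and identify it with $\mathbb Z_P$. For each of the two choices of $U_0$, each integer $g$ with $17q\le g\le P$, and all $a,b\in\mathbb Z_P$ with $a\ne0$, put $L=\lceil16P/g\rceil$ and list the system
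\[
W_i=\{aj+b:(i-1)L\le j<iL\},\qquad i=1,\dots,q.
\]
Since $L\le17P/g$, we have $qL\le P$, so the blocks are disjoint.

Now let $|D|>34q$. The two choices of $U_0$ cover $U$, so one of them satisfies $|D\cap U_0|\ge17q$. Fix that choice, take $g=|D\cap U_0|$, and choose $a\ne0$ and $b$ uniformly at random.

Let $X_i=|D\cap W_i|$. Its mean is $\mu=Lg/P\in[16,17]$. For distinct $j,j'\in\mathbb Z_P$, the pair $(aj+b,aj'+b)$ is a uniformly random pair of distinct elements. The indicators of $aj+b\in D$ and $aj'+b\in D$ therefore have covariance
\[
\frac{g(g-1)}{P(P-1)}-\frac{g^2}{P^2}\le0.
\]
Thus $X_i$ has variance at most $\mu$, and Chebyshev's inequality gives $\Pr[X_i=0]\le1/\mu\le1/16$.

By Markov's inequality, condition (i) fails with probability at most $1/4$. As $\mathbb E|D\cap W|\le17q$, condition (ii) fails with probability at most $1/2$. Some choice of $a$ and $b$ satisfies both.
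\end{proof}

For a block system, define its set of midpoints by
\[
Z=\bigl\{z\in\{0,1\}^W:\ |z_{W_i}|\text{ is odd for at most }q/4\text{ indices }i\bigr\}.
\]
The block parities of a uniformly random $z$ are independent uniform bits. Hoeffding's bound gives
\begin{equation}\label{eq:Z}
|Z|\le2^{|W|}e^{-q/8}\le2^{|W|-q/6}.
\end{equation}
Let $\overline W=[n]\setminus W$. For $z\in Z$ and $0\le i\le r$, let
\[
A_{z,i}=\{x_{\overline W}:x\in A,\ d(x_W,z)=i\},
\]
and define $B_{z,i}$ in the same way. The \emph{value} of the block system is
\[
\tau=\min_{z\in Z}\ \min_{0\le i,j\le r}\ \bigl(i+j+\dist(A_{z,i},B_{z,j})\bigr).
\]

\begin{lemma}\label{lem:mid}
Let $x\in A$, $y\in B$ and $D=\{p\in U:x_p\ne y_p\}$. If a block system is good for $D$, then its value satisfies $\tau\le d(x,y)$.
\end{lemma}

\begin{proof}
Start from $x_W$. In every block that has odd parity and meets $D$, flip one coordinate belonging to $D$. Call the result $z$. Every odd block of $z$ is disjoint from $D$, so $z\in Z$ by (i).

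Put $i=d(x_W,z)$ and $j=d(z,y_W)$. We flipped only coordinates on which $x$ and $y$ differ. Hence $i+j=d(x_W,y_W)$, and this is at most $r$ by (ii). Since $x_{\overline W}\in A_{z,i}$ and $y_{\overline W}\in B_{z,j}$,
\[
\tau\le i+j+d(x_{\overline W},y_{\overline W})=d(x,y).\qedhere
\]
\end{proof}

It remains to compute the value without visiting the whole cube.

\begin{lemma}\label{lem:search}
The value $\tau$ of a block system can be computed in time
\[
\Os\bigl(2^{n-q/6}+V(r)\,2^{n-m/2}\bigr).
\]
If $\tau$ is finite, a pair in $A\times B$ at distance at most $\tau$ can be found in the same time.
\end{lemma}

\begin{proof}
We list $Z$ by testing all $2^{|W|}\le2^N$ strings. We then compute the indicator table of every $A_{z,i}$, one section at a time.

Fix $z$, $i$ and $u'\in\{0,1\}^{U\setminus W}$. The section $\{v\in\{0,1\}^R:(u',v)\in A_{z,i}\}$ is the union of the subcubes in the lists $\cA(w,u')$, over all $w\in\{0,1\}^W$ with $d(w,z)=i$. We collect these lists and apply Lemma~\ref{lem:eval}.

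By~\eqref{eq:Z}, the number of sections is
\[
(r+1)\,|Z|\,2^{N-|W|}\le(r+1)\,2^{N-q/6}.
\]
A fixed list $\cA(w,u')$ is collected once for each $z\in Z$ within distance $r$ of $w$, and so at most $V(r)$ times. Over all sections we therefore look up at most $V(r)2^N$ lists, containing at most $8V(r)2^N$ subcubes. The total time is
\[
\Os\bigl(2^{N-q/6}\cdot2^m+V(r)2^N\cdot2^{m/2}\bigr),
\]
which is the claimed bound. The tables of the sets $B_{z,j}$ are computed in the same way.

For every triple $(z,i,j)$, we find a closest pair between $A_{z,i}$ and $B_{z,j}$ by breadth-first search in $\{0,1\}^{\overline W}$. By~\eqref{eq:Z}, these searches take time $\Os(|Z|2^{n-|W|})=\Os(2^{n-q/6})$ in total. They determine $\tau$.

Suppose that $\tau$ is finite and attained by $(z,i,j)$ and the pair $(x',y')$. One scan through the tilings finds $x\in A$ and $y\in B$ with
\[
x_{\overline W}=x',\qquad y_{\overline W}=y',\qquad d(x_W,z)=i,\qquad d(y_W,z)=j.
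\]
The triangle inequality gives $d(x,y)\le i+j+d(x',y')=\tau$.
\end{proof}

\subsection{Combining the Two Cases}

We now fix the parameters
\begin{equation}\label{eq:params}
m=\Bigl\lfloor\frac n{56k}\Bigr\rfloor,\qquad
\rho=\frac1{2^{12}k\log k},\qquad
q=\Bigl\lfloor\frac{\rho n}{34}\Bigr\rfloor,\qquad r=34q.
\end{equation}
Since $\log k\ge1$, we have $\log(e/\rho)=\log e+12+\log k+\log\log k\le16\log k$. By~\eqref{eq:ball},
\begin{equation}\label{eq:V}
V(r)\le V(\rho n)\le2^{n/(256k)}\le2^{(m+1)/4}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Negating all literals of $G$ complements each of its solutions, so it suffices to find a closest pair. If $q=0$, then $cn/(k\log k)<1$, and breadth-first search in the whole cube meets the time bound. Assume $q\ge1$, and note that $N>r$. The algorithm is as follows.
\begin{enumerate}
\item Sample sets $R$ of size $m$ until Lemma~\ref{lem:tiling} returns small tilings of $A=\Sol(F)$ and $B=\Sol(G)$.
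\item Run the algorithm of Lemma~\ref{lem:few} with radius $r$.
\item Run the algorithm of Lemma~\ref{lem:search} on each block system listed by Lemma~\ref{lem:blocks}.
\item Output the closest of the pairs found in Steps 2 and 3.
\end{enumerate}

\emph{Correctness.}
Every pair found belongs to $A\times B$. Let $(x,y)$ be a closest pair, and let $D$ be the set of positions in $U$ where $x$ and $y$ differ. If $|D|\le r$, Step 2 finds a pair at distance $d(x,y)$. Otherwise some listed system is good for $D$. By Lemmas~\ref{lem:mid} and~\ref{lem:search}, Step 3 then finds a pair at distance at most $d(x,y)$. This holds for every $R$ accepted in Step 1, so the output is always correct.

\emph{Running time.}
Step 1 makes at most two attempts in expectation, and Step 3 considers polynomially many systems. By~\eqref{eq:V}, the expected time is
\[
\Os\bigl(2^{n-q/6}+2^{n-m/4}\bigr).
\]
We have $m/4\ge n/(224k)-1$ and $q/6\ge\rho n/204-1$. Since $204\cdot2^{12}<10^6$, both quantities are at least $cn/(k\log k)-1$.
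\end{proof}

\subsection{Approximation without the Logarithmic Loss}

\thmapprox*

\begin{proof}
In this proof take $m=\lfloor\sigma n\rfloor$, and let $R$ be a uniformly random set of size $m$. Run Lemma~\ref{lem:tiling} with $G=F$. If it succeeds, find a farthest pair in the projection $\{u\in\{0,1\}^U:\cA(u)\ne\emptyset\}$ by breadth-first search, and extend both strings to solutions using the tiling. This takes time $\Os(2^N)$.

Fix two solutions at distance $\diam(F)$, and let $D\subseteq[n]$ be the set of positions where they differ. The pair we return has distance at least $|D\setminus R|$. Since $\mathbb E|D\cap R|\le\varepsilon|D|/4$, the probability that $|D\cap R|>\varepsilon|D|$ is at most $1/4$. The tiling fails with probability at most $1/2$, so one trial succeeds with probability at least $1/4$. The best of $3n$ independent trials fails with probability at most $(3/4)^{3n}\le2^{-n}$.
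\end{proof}

\section{The Distance Distribution}\label{sec:count}

We now count the pairs at every distance.

\thmcount*

Fix $\lambda\in\{1,\dots,n+1\}$. For a set $W$ of $w$ coordinates, define
\[
M_W=\begin{pmatrix}1&\lambda\\\lambda&1\end{pmatrix}^{\otimes w},
\qquad\text{so that}\qquad M_W(x,y)=\lambda^{d(x,y)}.
\]
The numbers we want are the coefficients of $\one_A^{\mathsf T}M_{[n]}\one_B$ as a polynomial in $\lambda$, where $A=\Sol(F)$ and $B=\Sol(G)$. By interpolation, it suffices to evaluate this expression at each of our $n+1$ values of $\lambda$. All integers that occur below have polynomial bit length.

\subsection{Splitting the Distance Matrix}

\begin{lemma}\label{lem:split}
Let $\eta\in(0,1/2)$ and $|W|=w$. There is an integer matrix $S_W$ with the following properties.
\begin{enumerate}
\item $S_W(x,y)=0$ whenever $d(x,y)>4\eta w$.
\item Each entry of $S_W$ is computable in polynomial time, and $S_W$ can be applied to a vector in time $\Os(2^w)$.
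\item $M_W-S_W$ is an explicit sum of at most $3\cdot2^we^{-2\eta^2w}$ matrices $\alpha\beta^{\mathsf T}$. The vectors $\alpha$ and $\beta$ have integer entries, each computable in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $2\times2$ matrices shows that $M_W=\Phi^{\mathsf T}\Theta\Phi$, where
\[
\Phi=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}^{\otimes w},\qquad
\Theta=\begin{pmatrix}1&0\\0&1-\lambda^2\end{pmatrix}^{\otimes w}.
\]
Here $\Phi(z,x)=\lambda^{|x|-|z|}$ if $z\le x$ coordinatewise, and $\Phi(z,x)=0$ otherwise.

Call a string \emph{heavy} if it has more than $(1/2+\eta)w$ ones, and \emph{light} if it has fewer than $(1/2-\eta)w$ ones. Let $\Pi$ be the diagonal matrix with entry $0$ at heavy strings and $1$ elsewhere. Obtain $\Theta'$ from $\Theta$ by setting the diagonal entries at light strings to $0$. Define
\[
S_W=\Pi\,\Phi^{\mathsf T}\Theta'\Phi\,\Pi.
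\]

If $S_W(x,y)\ne0$, then neither $x$ nor $y$ is heavy, and some $z$ with $z\le x$ and $z\le y$ is not light. Therefore
\[
d(x,y)\le(|x|-|z|)+(|y|-|z|)\le4\eta w,
\]
which is the first property.

The rows and columns of $S_W$ at heavy strings vanish. If neither $x$ nor $y$ is heavy, then
\[
S_W(x,y)=\sum_{(1/2-\eta)w\le i\le|x\wedge y|}\binom{|x\wedge y|}{i}(1-\lambda^2)^i\lambda^{|x|+|y|-2i}.
\]
Moreover, each factor of $S_W$ is diagonal or can be applied by Yates's algorithm. This gives the second property.

Finally,
\[
M_W-S_W=(I-\Pi)M_W+\Pi M_W(I-\Pi)+\Pi\,\Phi^{\mathsf T}(\Theta-\Theta')\Phi\,\Pi.
\]
The first summand is supported on heavy rows, and the second on heavy columns. The third is a sum of one outer product for each light string. By Hoeffding's bound there are at most $2^we^{-2\eta^2w}$ strings of each kind. The entries of the outer products can be read off from the formulas for $M_W$, $\Phi$ and $\Theta$.
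\end{proof}

\subsection{The Counting Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Take $m$ and $\rho$ as in~\eqref{eq:params}, and put $t=\lfloor m/4\rfloor$ and $\eta=\rho/4$. If $t=0$, then $n=\mathcal O(k)$, and Yates's algorithm on the whole cube meets the time bound. Assume $t\ge1$.

Repeat Lemma~\ref{lem:tiling} until it returns small tilings of $A$ and $B$. Split $U$ as evenly as possible into $p=\lceil N/t\rceil\ge2$ parts $W_1,\dots,W_p$. Each part has size between $t/2$ and $t$. Write $M_j=M_{W_j}$ and $S_j=S_{W_j}$. Telescoping gives
\begin{equation}\label{eq:tele}
\begin{split}
M_{[n]}={}&S_1\otimes\dots\otimes S_p\otimes M_R\\
&+\sum_{j=1}^pS_1\otimes\dots\otimes S_{j-1}\otimes(M_j-S_j)\otimes M_{j+1}\otimes\dots\otimes M_p\otimes M_R.
\end{split}
\end{equation}
We compute the contribution of each term to $\one_A^{\mathsf T}M_{[n]}\one_B$ separately.

\emph{The first term.}
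The subcubes in each list are disjoint, so this term contributes
\[
\sum_{u,u'}\ \sum_{Q\in\cA(u)}\ \sum_{Q'\in\cB(u')}
\Bigl(\prod_{j=1}^pS_j(u_{W_j},u'_{W_j})\Bigr)\,\one_Q^{\mathsf T}M_R\one_{Q'}.
\]
The last factor is a product over the coordinates of $R$, so each summand is computable in polynomial time. By Lemma~\ref{lem:split}, a summand vanishes unless $d(u,u')\le4\eta N\le\rho n$. Lemma~\ref{lem:few} and~\eqref{eq:V} let us evaluate the sum in time $\Os(2^{n-3m/4})$.

\emph{The other terms.}
Fix $j$ and put $w=|W_j|$. Expand $M_j-S_j$ into outer products as in Lemma~\ref{lem:split}, and consider one of them, $\alpha\beta^{\mathsf T}$. Its contribution is $a^{\mathsf T}Kb$. Here $K$ is the Kronecker product of the remaining factors of the $j$th term in~\eqref{eq:tele}, and for $x'\in\{0,1\}^{[n]\setminus W_j}$,
\[
a(x')=\sum_{\xi\in\{0,1\}^{W_j}}\alpha(\xi)\one_A(\xi,x'),\qquad
b(x')=\sum_{\xi\in\{0,1\}^{W_j}}\beta(\xi)\one_B(\xi,x').
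\]

Fixing the coordinates in $U\setminus W_j$ turns $a$ into an integer combination of indicators of subcubes of $\{0,1\}^R$. There are $2^{N-w}$ such sections, and every subcube of the tiling appears in exactly one. By Lemma~\ref{lem:eval}, the table of $a$ takes time $\Os(2^{n-w}+2^{n-m/2})$, and so does that of $b$. Applying the factors of $K$ one at a time computes $a^{\mathsf T}Kb$ in further time $\Os(2^{n-w})$.

Since $t/2\le w\le m/4$, the time for all outer products is
\[
\Os\bigl(2^we^{-2\eta^2w}(2^{n-w}+2^{n-m/2})\bigr)
=\Os\bigl(2^ne^{-\eta^2t}+2^{n-m/4}\bigr).
\]
There are at most $n$ choices of $j$ and $n+1$ choices of $\lambda$. The theorem follows because $\eta^2t=\Omega(n/(k^3\log^2k))$.
\end{proof}

\section{Dispersion}\label{sec:disp}

For three or more solutions, we guess a subcube for all but two of them and leave the rest to Yates's algorithm.

\thmdisp*

\begin{proof}
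Take $m$ as in~\eqref{eq:params}, and repeat Lemma~\ref{lem:tiling} until it returns a small tiling of $A=\Sol(F)$. The sets $\{u\}\times Q$ with $Q\in\cA(u)$ partition $A$ into at most $8\cdot2^N$ subcubes of $\{0,1\}^n$. Enumerate all tuples $(T_1,\dots,T_{s-2})$ of these subcubes, allowing repetitions.

Introduce an indeterminate $\lambda_{ab}$ for each $1\le a<b\le s$. For a fixed tuple, consider the polynomial
\[
P=\sum_{x^1\in T_1}\cdots\sum_{x^{s-2}\in T_{s-2}}\ \sum_{x^{s-1},x^s\in A}\ \prod_{a<b}\lambda_{ab}^{d(x^a,x^b)}.
\]
Its monomials record exactly which vectors of pairwise distances occur.

Let $T_{a,i}\subseteq\{0,1\}$ be the set of values that $T_a$ allows in coordinate $i$. Define a $2\times2$ matrix $K_i$ by
\[
K_i(\xi_{s-1},\xi_s)=\sum_{\xi_1\in T_{1,i}}\cdots\sum_{\xi_{s-2}\in T_{s-2,i}}\ \prod_{a<b}\lambda_{ab}^{|\xi_a-\xi_b|}.
\]
Each $T_a$ is a product set, so $P=\one_A^{\mathsf T}(K_1\otimes\dots\otimes K_n)\one_A$. All polynomials that arise in Yates's algorithm have at most $(n+1)^{\binom s2}$ monomials, with coefficients of $\mathcal O(sn)$ bits. For fixed $s$, we can therefore compute $P$ in time $\Os(2^n)$.

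Over all tuples, choose the best distance vector for the desired objective. If the solutions must be distinct, consider only vectors whose entries are all positive. To recover the solutions, fix their $sn$ bits one at a time. Fixing a bit amounts to deleting the inconsistent terms from one matrix $K_i$, and we keep a value for which the chosen monomial survives. The expected running time is
\[
\Os\bigl((8\cdot2^N)^{s-2}\,2^n\bigr)=\Os\bigl(2^{(s-1)n-(s-2)n/(56k)}\bigr).\qedhere
\]
\end{proof}

\end{document}
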